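\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Dom}{Dom}

\title[Harmonic analysis for arbitrary Jacobi matrices]{Discrete harmonic analysis\\ associated with arbitrary Jacobi matrices:\\ spectral projections and the Riesz transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Hunt--Muckenhoupt--Wheeden theorem for every self-adjoint Jacobi matrix, with no hypothesis on its coefficients. A Muckenhoupt condition on the orthonormal polynomials and their Cauchy transforms implies weighted $\ell^p$ inequalities for the spectral projections. The condition characterizes the simultaneous boundedness of the Riesz transform and its adjoint for $1<p<\infty$, and the uniform boundedness of the spectral projections for $p=2$. The results on spectral projections also hold for Sturm--Liouville expansions.
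\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\{a_n\}_{n\ge0}$ and $\{b_n\}_{n\ge0}$ be real sequences with $a_n\neq0$, and put $a_{-1}=0$. For a finitely supported sequence $f$ on $\N=\{0,1,2,\dots\}$, set
\[
Jf(n)=a_{n-1}f(n-1)+b_nf(n)+a_nf(n+1).
\]
We fix a self-adjoint extension of this operator in $\ell^2(\N)$ and keep the name $J$. The solutions $p_n(x)$ of $Jp_n(x)=xp_n(x)$ with $p_0=1$ are orthonormal polynomials for the spectral measure $\mu$ of $J$. The spectral projection $E_x=\chi_{(-\infty,x]}(J)$ has the matrix
\[
E_x(m,n)=\int_{(-\infty,x]}p_m(t)p_n(t)\,d\mu(t).
\]
For $z=x+iy$ with $y>0$, the normalized resolvent $G_{x,y}=-iy(J-z)^{-1}$ has a symmetric matrix, given for $m\le n$ by (see \cite{Teschl})
\begin{equation}
\label{eq:green}
G_{x,y}(m,n)=\phi(m)\psi(n),\qquad \phi(m)=p_m(z),\quad \psi(n)=-iy\int_\R\frac{p_n(t)}{t-z}\,d\mu(t).
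\end{equation}

Harmonic analysis for $J$ has been developed one family of polynomials at a time. The discrete Laplacian was studied in \cite{Ciau-et-al}. Its Riesz transform is a discrete Hilbert transform, whose weights are known from the theorem of Hunt, Muckenhoupt, and Wheeden \cite{HMW}. Ultraspherical polynomials were considered in \cite{Bet-et-al}. For Jacobi polynomials with $\alpha,\beta\ge-1/2$, Arenas, Ciaurri, and Labarga showed that the classical condition $A_p(\N)$ is sufficient for the heat semigroup \cite{ACL-I}, the Riesz transform \cite{ACL-II}, and the projections $E_x$ \cite{ACL-conv}; see also \cite{BDL}. Their proofs use identities and pointwise bounds that are special to those polynomials. Our purpose is to settle the weighted problem for a general three-term recurrence, where no such tools exist.

A weight is a strictly positive sequence $w$, and we write $\|f\|_{p,w}^p=\sum_n|f(n)|^pw(n)$ for the norm of $\ell^p(\N,w)$. Given a family $\mathcal F$ of matrices, let $\|\mathcal F\|_{p,w}$ be the least constant in the inequality
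\[
\Big\|\Big(\sum_j|T_jf_j|^2\Big)^{1/2}\Big\|_{p,w}\le C\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|_{p,w},
\]
for finitely many $T_j\in\mathcal F$ and finitely supported $f_j$. This number dominates the supremum of the operator norms. It equals that supremum when $p=2$ and, by the Marcinkiewicz--Zygmund theorem, when $\mathcal F$ has one element.

The \emph{corners} of a matrix $T$ are the matrices $\chi_{[0,n]}T\chi_{[n,\infty)}$ and $\chi_{[n,\infty)}T\chi_{[0,n]}$, $n\in\N$. The corners of $G_{x,y}$ have rank one. For $\Sigma\subset\R$ and $1<p<\infty$, we say that $w\in A_p(J,\Sigma)$ if
\[
[w]_{A_p(J,\Sigma)}:=\big\|\{\text{corners of }G_{x,y}:x\in\Sigma,\ y>0\}\big\|_{p,w}<\infty.
\]
This is a quadratic Muckenhoupt condition of the kind used in \cite{Vuorinen}. For $p=2$ it says that, for both choices of sign,
\begin{equation}
\label{eq:A2}
\sup_{x\in\Sigma,\ y>0,\ n\in\N}\ \Bigg(\sum_{m\le n}|\phi(m)|^2w(m)^{\pm1}\Bigg)\Bigg(\sum_{m\ge n}|\psi(m)|^2w(m)^{\mp1}\Bigg)<\infty.
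\end{equation}

\begin{thm}
\label{th:main}
Let $J$ be any self-adjoint Jacobi matrix, $w$ a weight, and $1<p<\infty$.
\begin{enumerate}
\item[(a)] If $w\in A_p(J,\Sigma)$, then
\[
\|\{E_x:x\in\Sigma\}\|_{p,w}\le C,
\]
where $C$ depends only on $[w]_{A_p(J,\Sigma)}$. The same holds for the imaginary powers $|J-x|^{i\gamma}$, taken to be zero on $\ker(J-x)$, with $C$ depending also on $\gamma\in\R$.
\item[(b)] We have $\|\{E_x:x\in\R\}\|_{p,w}<\infty$ if and only if $w\in A_p(J,\R)$.
\item[(c)] The projections $E_x$, $x\in\R$, are uniformly bounded on $\ell^2(\N,w)$ if and only if \eqref{eq:A2} holds with $\Sigma=\R$, and if and only if the norm of $(J-z)^{-1}$ on $\ell^2(\N,w)$ is at most $C/|\im z|$ for all nonreal $z$.
\end{enumerate}
\end{thm}

For general Hilbert space operators, resolvent bounds do not control spectral projections; see \cite{MY}. The theorem says that for three-term recurrences they do. In Section~\ref{sec:SL} we obtain the same statement for every Sturm--Liouville operator with separated boundary conditions.

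We turn to the Riesz transform. Given arbitrary positive sequences $\{d_n\}_{n\ge0}$ and $\{e_n\}_{n\ge0}$, let $\delta$ be the closure in $\ell^2(\N)$ of the operator
\[
\delta f(n)=d_nf(n)-e_nf(n+1)
\]
on finitely supported sequences, and let $\delta^\star$ be its adjoint. By Cholesky factorization, every nonnegative Jacobi matrix has the form $\delta^\star\delta$, up to conjugation by signs. The Riesz transform $\mathcal R$ is the partial isometry in the polar decomposition $\delta=\mathcal R(\delta^\star\delta)^{1/2}$. For Jacobi polynomials it is the operator of \cite{ACL-II}.

Place $f$ on the even integers and $g$ on the odd ones. Then $D(f,g)=(\delta^\star g,\delta f)$ is a self-adjoint Jacobi matrix with $b_n=0$, $a_{2n}=d_n$, and $a_{2n+1}=-e_n$, and
\begin{equation}
\label{eq:sgnD}
\sgn(D)(f,g)=(\mathcal R^\star g,\mathcal Rf).
\end{equation}

\begin{thm}
\label{th:Riesz}
Let $1<p<\infty$, let $u$ and $v$ be weights, and put $w(2n)=u(n)$ and $w(2n+1)=v(n)$. The two inequalities
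\[
\|\mathcal Rf\|_{p,v}\le C\|f\|_{p,u},\qquad \|\mathcal R^\star g\|_{p,u}\le C\|g\|_{p,v}
\]
hold for all finitely supported $f$ and $g$ if and only if $w\in A_p(D,\{0\})$. In that case $\|\delta f\|_{p,v}\simeq\|(\delta^\star\delta)^{1/2}f\|_{p,u}$.
\end{thm}

The condition involves only the size of the resolvent, so it can be checked for coefficients with no regularity. Here is an example.

\begin{cor}
\label{cor:power}
Suppose that $d_n\simeq e_n\simeq(n+1)^\gamma$ and $\prod_{j<n}(d_j/e_j)\simeq(n+1)^\kappa$, with $\gamma\in\R$ and $\kappa\ge0$. Then $\mathcal R$ and $\mathcal R^\star$ are bounded on $\ell^p(\N,u)$ for $1<p<\infty$ and every $u\in A_p(\N)$.
\end{cor}

Jacobi polynomials correspond to $\gamma=0$ and $\kappa=\alpha+1/2$, so the corollary contains the strong type inequalities of \cite{ACL-II}. Laguerre polynomials correspond to $\gamma=1/2$ and $\kappa=\alpha/2$. We do not consider weak type inequalities, nor the two-weight problem for $\mathcal R$ without its adjoint.

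Several results in other settings are related to ours. The Riesz transform is bounded for $1<p\le2$, without weights, on every complete manifold \cite{CJLL}; see \cite{Wang} for graphs. One-dimensional power measures were treated in \cite{HS}. Quadratic estimates for degenerate first order operators were proved in \cite{ARR,BR} under classical $A_2$ hypotheses. In our setting there is no doubling property, and $A_2(\N)$ is not assumed.

The reduction of a quadratic estimate to test functions built from the resolvent comes from the solution of Kato's square root problem \cite{AHLMT,AKM}. Here the length scales are defined through the density of states, in the spirit of \cite{JL}, and the stopping time argument is replaced by a theorem on Bessel families.

Section~\ref{sec:trees} contains that theorem, and Section~\ref{sec:resolvent} gathers the facts we need about the resolvent. In Section~\ref{sec:proof} the results above are deduced from two propositions, which are proved in Section~\ref{sec:props}. Two technical lemmas are left for Section~\ref{sec:lemmas}. The last section deals with Sturm--Liouville operators.

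%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bessel families indexed by trees}
\label{sec:trees}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A family $\{x_I\}$ in a Hilbert space is \emph{Bessel} with bound $B$ if $\|\sum c_Ix_I\|\le B\|c\|$ for all scalars $c_I$, where $\|c\|^2=\sum|c_I|^2$. Equivalently, $\sum|\langle f,x_I\rangle|^2\le B^2\|f\|^2$ for all $f$. The property is preserved by sums and by multiplication by bounded scalars.

Let $\mathcal T$ be a finite forest, and write $I'<I$ when $I'$ is a proper descendant of $I$. To each node we attach closed subspaces $V_I\subset H_I$ with $\dim V_I\le\nu$. We assume that $H_I\perp H_{I'}$ for incomparable nodes. When $I'<I$, we assume that $H_{I'}\subset H_I$ and that the orthogonal projection onto $H_{I'}$ maps $V_I$ into $V_{I'}$.

\begin{thm}
\label{th:tree}
Let $x_I\in V_I$ with $\|x_I\|\le K$. Suppose that one of the following conditions holds.
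\begin{enumerate}
\item[(i)] For all $I\in\mathcal T$ and $\xi\in V_I$,
\[
\sum_{I'<I}|\langle\xi,x_{I'}\rangle|^2\le K^2\|\xi\|^2.
\]
\item[(ii)] For all $I\in\mathcal T$, $\xi\in V_I$, and scalars $c_{I'}$,
\[
\|\xi\|\le K\Big(\Big\|\xi-\sum_{I'<I}c_{I'}x_{I'}\Big\|+\|c\|\Big).
\]
\end{enumerate}
Then $\{x_I\}$ is Bessel, with a bound depending only on $K$ and $\nu$.
\end{thm}

Case (i) is a form of the matrix Carleson embedding theorem of Culiuc and Treil \cite{CT}, and the proof below starts from their Bellman function. Case (ii) plays the role of a local $Tb$ theorem. A local $Tb$ theorem for matrix weights satisfying an $A_\infty$ type hypothesis is due to Ros\'en \cite{Rosen}.

\begin{proof}
All bounds in this proof depend only on $K$ and $\nu$. Take either $U_I=V_I$ for every $I$, or $U_I=H_I$ for every $I$. Let $T_I\ge1$ be the operator on $U_I$ with quadratic form $\|\xi\|^2+\sum_{I'<I}|\langle\xi,x_{I'}\rangle|^2$. We claim that
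\begin{equation}
\label{eq:twisted}
\sum_I|\langle f,T_I^{-1}x_I\rangle|^2\le(1+K^2)\|f\|^2.
\end{equation}
Let $\Phi_I$ be the supremum over $\xi\in U_I$ of $2\re\langle f,\xi\rangle-\langle T_I\xi,\xi\rangle$. Let $\Psi_I\ge0$ be the supremum of the same expression minus $|\langle\xi,x_I\rangle|^2$. The formula for the inverse of a rank one perturbation gives
\[
\Phi_I-\Psi_I=\frac{|\langle f,T_I^{-1}x_I\rangle|^2}{1+\langle T_I^{-1}x_I,x_I\rangle}.
\]
Let $I'$ run over the children of $I$, and let $\pi_I$ be the projection onto $H_I\ominus\bigoplus H_{I'}$. The component of $\xi\in U_I$ in $H_{I'}$ lies in $U_{I'}$, so $\Phi_I\le\|\pi_If\|^2+\sum\Psi_{I'}$. The ranges of the $\pi_I$ are mutually orthogonal, and summation in $I$ proves \eqref{eq:twisted}.

Assume (i), and take $U_I=V_I$ and $Y_I=T_I^{-1}$. Then the family $\{x_I\}$ has the following property, for some $c>0$.
\begin{enumerate}
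\item[($*$)] There are operators $c\le Y_I\le1$ on $V_I$ such that $\{Y_Ix_I\}$ is Bessel.
\end{enumerate}
Note also that (i) is preserved, with a larger $K$, when a Bessel family of vectors of $V_I$ is added to $\{x_I\}$. We use these two facts to remove $Y_I$.

Put $x_I^0=x_I$. We construct pairwise orthogonal vectors $u_I^1,u_I^2,\ldots\in V_I$ and set
\[
x_I^{j+1}=x_I^j-\langle x_I^j,u_I^{j+1}\rangle u_I^{j+1}.
\]
The vector $u_I^{j+1}$ will be a unit vector if $x_I^j\ne0$ and zero otherwise, and $\{\|x_I^j\|u_I^{j+1}\}_I$ will be Bessel.

Suppose that $u^1,\dots,u^j$ have been chosen. Then $\{x_I-x_I^j\}$ is Bessel, so ($*$) applies to $\{x_I^j\}$. With the corresponding $Y_I$, put
\[
\beta_I=Y_Ix_I^j-\sum_{l\le j}\langle Y_Ix_I^j,u_I^l\rangle u_I^l.
\]
This family is Bessel, because $|\langle Y_Ix_I^j,u_I^l\rangle|\le\|x_I^j\|\le\|x_I^{l-1}\|$. Since $x_I^j$ is orthogonal to $u_I^1,\dots,u_I^j$, we have $\langle\beta_I,x_I^j\rangle\ge c\|x_I^j\|^2$, and so $\|\beta_I\|\ge c\|x_I^j\|$. Hence we may take $u_I^{j+1}=\beta_I/\|\beta_I\|$ when $x_I^j\neq0$. As $\dim V_I\le\nu$, we arrive at $x_I^\nu=0$. This proves case (i).

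Now assume (ii) and take $U_I=H_I$. For $\xi\in V_I$,
\[
\langle T_I^{-1}\xi,\xi\rangle=\min_c\Big(\Big\|\xi-\sum_{I'<I}c_{I'}x_{I'}\Big\|^2+\|c\|^2\Big)\ge\frac{\|\xi\|^2}{2K^2}.
\]
Let $Y_I$ be the compression of $T_I^{-1}$ to $V_I$. If $I'<I$ and $\xi\in V_I$, then $\langle\xi,Y_{I'}x_{I'}\rangle=\langle\xi,T_{I'}^{-1}x_{I'}\rangle$, because the component of $\xi$ in $H_{I'}$ lies in $V_{I'}$. By \eqref{eq:twisted}, the family $\{Y_Ix_I\}$ satisfies (i), so it is Bessel. Thus (ii) implies ($*$). Condition (ii) is also stable under the addition of a Bessel family, and the same construction finishes the proof.
\end{proof}

\begin{cor}
\label{cor:chain}
Let $x_1,\dots,x_n$ have norm at most $K$. Suppose that, for every $k$, the matrix $(\langle x_j,x_l\rangle)_{j\le k<l}$ has rank at most $\nu$, and that
\[
\Big\|\sum_{j\le k}c_jx_j\Big\|\le K\Big(\Big\|\sum_{j\le n}c_jx_j\Big\|+\|c\|\Big)
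\]
for all scalars $c_j$. Then $\{x_j\}$ is Bessel, with a bound depending only on $K$ and $\nu$.
\end{cor}

\begin{proof}
Replace $x_j$ by $x_j\oplus\varepsilon_j$, with $\{\varepsilon_j\}$ orthonormal. The ranks do not change, and the hypothesis now holds without the term $\|c\|$, with constant $2K+1$. Let $F_k$ be the span of $x_1,\dots,x_k$, let $V_k$ be the projection onto $F_k$ of the span of $x_k,\dots,x_n$, and put $H_k=V_k\oplus F_k^\perp$. Then $x_k\in V_k$ and $\dim V_k\le\nu+1$.

For $l>k$, the projection onto $F_k$ maps $V_l$ into $V_k$, so $H_l\subset H_k$. Since $V_k\subset F_l$, the projection onto $H_l$ maps $V_k$ into $V_l$. Finally, (ii) holds because $V_k\subset F_k$. Theorem~\ref{th:tree} applies, with a single branch as the forest.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The resolvent $G_{x,y}$}
\label{sec:resolvent}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

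We recall two classical results. For a matrix $T$, let $|T|$ be the matrix of the absolute values of its entries. The first result is the weighted Hardy inequality \cite{Muck-Hardy}.

\begin{lem}
\label{lem:Hardy}
Let $T$ be the matrix $\alpha(m)\beta(n)\chi_{\{m\le n\}}$, or its transpose. On $\ell^2(\N,w)$, the norm of $|T|$ is at most twice the supremum of the norms of the corners of $T$.
\end{lem}

In particular, on $\ell^2(\N,w)$,
\begin{equation}
\label{eq:res-A2}
[w]_{A_2(J,\{x\})}\le\sup_{y>0}\|G_{x,y}\|\le\sup_{y>0}\big\||G_{x,y}|\big\|\le4[w]_{A_2(J,\{x\})}.
\end{equation}

The second is due to Rubio de Francia; see \cite[Chapter VI]{GR}. Let $p>2$, $s=p/(p-2)$, and $\|\mathcal F\|_{p,w}\le M$. Then every positive $g\in\ell^s(\N,w)$ has a majorant $g'$ with $\|g'\|_{s,w}\le2\|g\|_{s,w}$ and $\|\mathcal F\|_{2,g'w}\le2M$. We use it in the following form.

\begin{lem}
\label{lem:transfer}
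Let $\mathcal F$ and $\mathcal G$ be families closed under transposition. Suppose that, for every weight $w$ and every $M$, the bound $\|\mathcal F\|_{2,w}\le M$ implies $\|\mathcal G\|_{2,w}\le C(M)$. Then, for $1<p<\infty$, the bound $\|\mathcal F\|_{p,w}\le M$ implies $\|\mathcal G\|_{p,w}\le2C(2M)$.
\end{lem}

\begin{proof}
For $p>2$ and $T_j\in\mathcal G$, we have $\sum_{n,j}|T_jf_j|^2gw\le C(2M)^2\sum_{n,j}|f_j|^2g'w$. Apply H\"older's inequality and take the supremum in $g$. The case $p<2$ follows by duality.
\end{proof}

From now on $x=0$, which is arranged by translating $J$. We write $G_y=y(y+iJ)^{-1}$, and $\phi_y,\psi_y$ for the sequences in \eqref{eq:green}. The basic quantity is the density of states
\begin{equation}
\label{eq:N}
N_y(n)=\re G_y(n,n)=\sum_m|G_y(m,n)|^2=\int_\R\frac{y^2}{y^2+t^2}\,p_n(t)^2\,d\mu(t).
\end{equation}
It lies in $(0,1]$ and increases with $y$. In particular, $\phi_y$ and $\psi_y$ never vanish. We put $N_y(I)=\sum_{n\in I}N_y(n)$. The next lemma is a deterministic variant of the Thouless formula \cite{Thouless}.

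\begin{lem}
\label{lem:Thouless}
For $m\le n$, each of the following numbers lies in $[-2,2]$:
\begin{gather*}
y\partial_y\log|G_y(m,n)|+N_y([m,n])-1,\\
y\partial_y\log\Big|\frac{\psi_y(n)}{\psi_y(m)}\Big|+N_y((m,n]),\qquad
y\partial_y\log\Big|\frac{\phi_y(m)}{\phi_y(n)}\Big|+N_y([m,n)).
\end{gather*}
\end{lem}

\begin{proof}
From $y\partial_yG_y=G_y-G_y^2$ and \eqref{eq:green} we get
\[
\frac{y\partial_yG_y(m,n)}{G_y(m,n)}=1-\sum_{j=m}^nG_y(j,j)-\sum_{j<m}\frac{G_y(m,j)^2}{G_y(m,m)}-\sum_{j>n}\frac{G_y(n,j)^2}{G_y(n,n)}.
\]
By \eqref{eq:N}, each of the last two sums has modulus at most one. Taking real parts gives the first assertion. For the others, subtract the same identity for $G_y(m,m)$ or for $G_y(n,n)$.
\end{proof}

Suppose that $w\in A_2(J,\{0\})$ and put $H=\ell^2(\N,w)$. By \eqref{eq:res-A2} the $G_y$ are uniformly bounded on $H$, where they satisfy the resolvent identity by density. They are injective, since $(y+iJ)G_yf=yf$ pointwise. Hence $G_y=y(y+A)^{-1}$ for a closed operator $A$ in $H$. This operator acts pointwise as $iJ$, and its domain contains the finitely supported sequences.

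Let $A^*$ be the adjoint of $A$ in $H$. The antiunitary map $f\mapsto w\bar f$ transforms $A^*$ into the operator $A$ associated with $1/w$, and $w$ and $1/w$ have the same $A_2(J,\{0\})$ constant. Therefore, every estimate proved below for $A$ and $G_y$ also holds for $A^*$ and $G_y^*$.

Finally, consider the case $J=D$. After conjugation by a diagonal matrix of signs, we may assume that $a_n>0$. Then $\phi_y(n)=i^n\varphi_y(n)$, where $\varphi_y>0$ and
\begin{equation}
\label{eq:positive}
a_n\varphi_y(n+1)=y\varphi_y(n)+a_{n-1}\varphi_y(n-1).
\end{equation}
Put $q(t)=t/(1+t^2)$, so that $G_y=y^2(y^2+D^2)^{-1}-iq(D/y)$. Since $D$ anticommutes with multiplication by $(-1)^n$, the first term gives the entries with $n-m$ even, and the second those with $n-m$ odd. Thus $G_y(n,n)>0$, and
\begin{equation}
\label{eq:signs}
G_y(m,n)=i^{m-n}|G_y(m,n)|,\qquad m\le n.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
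\section{Proof of Theorems \ref{th:main} and \ref{th:Riesz}}
\label{sec:proof}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Both theorems rest on the following statements for $p=2$, whose proofs occupy the next section.

\begin{propo}
\label{propo:square}
If $[w]_{A_2(J,\{0\})}\le M$, then
\[
\int_0^\infty\|q(J/y)f\|_{2,w}^2\,\frac{dy}{y}\le C\|f\|_{2,w}^2,
\]
where $C$ depends only on $M$.
\end{propo}

\begin{propo}
\label{propo:necessity}
If $\sgn(D)$ has norm at most $K\ge1$ on $\ell^2(\N,w)$, then $[w]_{A_2(D,\{0\})}\le CK^2$, where $C$ is an absolute constant.
\end{propo}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Lemma~\ref{lem:transfer} we may assume that $p=2$, and in (a) we may take $x=0$. We have
\[
\sgn t=\frac{16}{\pi}\int_0^\infty q(t/y)^3\,\frac{dy}{y}.
\]
The operators $q(J/y)=\frac i2(G_y-\overline{G_y})$ are uniformly bounded on $\ell^2(\N,w)$, where the bar conjugates the entries. Hence, for finitely supported $f$ and $g$,
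\[
|\langle\sgn(J)f,g\rangle_{\ell^2(\N)}|\le C\int_0^\infty\|q(J/y)f\|_{2,w}\|q(J/y)g\|_{2,1/w}\,\frac{dy}{y}.
\]
Proposition~\ref{propo:square}, applied to $w$ and to $1/w$, shows that $\sgn(J)$ is bounded. Then so is $E_0=1-\frac12(\sgn(J)+\sgn(J)^2)$. The imaginary powers are treated in the same way, using
\[
\int_0^\infty y^{i\gamma}q(t/y)^2\,\frac{dy}{y}=\frac{\pi\gamma}{4\sinh(\pi\gamma/2)}\,|t|^{i\gamma},\qquad t\neq0.
\]

Conversely,
\[
G_{x,y}=\int_\R\frac{iy}{(y+i(t-x))^2}\,E_t\,dt,
\]
so $\|G_{x,y}\|\le\pi\sup_t\|E_t\|$. Together with \eqref{eq:res-A2}, this proves (b) and (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Riesz}]
By \eqref{eq:sgnD}, the two inequalities say that $\sgn(D)$ is bounded on $\ell^p(\N,w)$. For $p=2$, sufficiency was shown in the previous proof, and necessity is Proposition~\ref{propo:necessity}. Lemma~\ref{lem:transfer} extends both implications to every $p$. The last assertion follows from $\delta=\mathcal R(\delta^\star\delta)^{1/2}$ and $(\delta^\star\delta)^{1/2}=\mathcal R^\star\delta$.
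\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:power}]
We work with $J=D$ and $a_n>0$. Fix $y$ and put $K=|G_y|$. We will show that, for $m\le n$ and $t=(n+1)^\gamma/y$,
\begin{equation}
\label{eq:kernel}
K(m,n)\le\frac{C}{n+1}+C\min\Big\{1,\frac1t,\frac{t}{(n-m)^2}\Big\}.
\end{equation}
This implies that the lower corners of $G_y$ are dominated by the Hardy--Littlewood maximal operator. The weighted Fefferman--Stein inequality \cite{AJ}, together with duality for the upper corners, then gives $A_p(\N)\subset A_p(D,\{0\})$. As $w(2n)=w(2n+1)=u(n)$ defines a weight in $A_p(\N)$, Theorem~\ref{th:Riesz} applies.

Since $K\le1$, we may assume $n\ge16$. Define $h$ by $h(0)=1$ and $a_jh(j)h(j+1)=1$, so that $h(2j)\simeq(j+1)^\kappa$. Put $\Phi=\varphi_y/h$, with $\Phi(-1)=0$, and $\Psi=|\psi_y|/h$. The recurrence and the identity $(y+iD)G_y=y$ become
\begin{gather*}
\Phi(j+1)-\Phi(j-1)=yh(j)^2\Phi(j),\qquad \Psi(j)-\Psi(j+2)=yh(j+1)^2\Psi(j+1),\\
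\Phi(j)\Psi(j+1)+\Phi(j+1)\Psi(j)=y.
\end{gather*}
Along each parity class, $\Phi$ increases and $\Psi$ decreases. On $[n/8,3n]$ we have $h(j)\simeq h(l)$ if $l-j$ is even, and $yh(j)h(l)\simeq1/t$ if $l-j$ is odd.

Let $n/8\le m\le j\le3n$. Take the rows in the left half of $[m,j]$ with the parity of $m$, and the columns in the right half with the parity of $j$. The entries of this submatrix of $K$ are at least $cK(m,j)$. By \eqref{eq:signs}, its norm on $\ell^2(\N)$ is at most one. Hence
\begin{equation}
\label{eq:size}
K(m,j)\le\frac{C}{1+j-m}.
\end{equation}
For $m<n$, choose $j$ near the midpoint of $[m,n]$ with $n-j$ odd. The equation for $\Psi$ gives $|\psi_y(j)|\ge c(n-m)t^{-1}|\psi_y(n)|$, and so $K(m,n)\le Ct/(n-m)^2$.

If $j-m$ is odd, then $\Phi(m)\Psi(j)\le y$, and so $K(m,j)\le C/t$. If $n-m$ is even and $1\le l\le n$, this bound and the equation for $\Psi$ give
\[
K(m,n)\le CK(m,n+2l)+\frac{Cl}{t^2}\le\frac Cl+\frac{Cl}{t^2}.
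\]
Taking $l\simeq\min\{t,n\}$ when $t\ge1$, we obtain \eqref{eq:kernel} for $m\ge n/8$.

For $m<n/8$, choose an even $m'\in[n/4,n/2]$. By \eqref{eq:size} it is enough to see that $\varphi_y(m)\le C\varphi_y(m')$. For even indices up to $m'$ this holds because $\kappa\ge0$. For odd $m$, the equation for $\Phi$ gives both $\varphi_y(m)\le Cs\,\varphi_y(m-1)$ and $s\,\varphi_y(m)\le C\varphi_y(2m)$, where $s=ym^{1-\gamma}$. We use the first bound if $s\le1$ and the second otherwise.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Propositions \ref{propo:square} and \ref{propo:necessity}}
\label{sec:props}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For Proposition~\ref{propo:square} we need two lemmas, which are proved in Section~\ref{sec:lemmas}. In them and in the proof of that proposition, $M\ge[w]_{A_2(J,\{0\})}$ is a positive integer and constants depend only on $M$. Unlabelled norms and inner products are those of $H=\ell^2(\N,w)$.

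The first lemma is a Poincar\'e inequality on intervals with few states.

\begin{lem}
\label{lem:Poincare}
If $g\in\Dom A$ is supported in an interval $I$ with $N_y(I)\le1/2$, then $\|g\|\le Cy^{-1}\|Ag\|$.
\end{lem}

The second says that the resolvent can be cut off exactly across intervals with many states. Put $L=48M$. We call a finite interval \emph{thick} at $y$ if it is the union of three consecutive intervals, each with $N_y\ge L$.

\begin{lem}
\label{lem:cutoff}
Let $B_-,W,B_+$ be consecutive intervals, with $B_\pm$ thick at $y$, and let $g,\tilde g\in H$ be supported in $W$. There is $h$ supported in $B_-\cup B_+$, depending linearly on $(g,\tilde g)$, such that
\[
\|h\|\le\tfrac18(\|g\|+\|\tilde g\|),
\]
and such that $G_y(g+h)$ and $G_{2y}(\tilde g+h)$ vanish to the left of $B_-$ and to the right of $B_+$. Either of $B_\pm$ may be omitted, together with the conclusion on that side.
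\end{lem}

\begin{proof}[Proof of Proposition \ref{propo:square}]
Fix integers $k_0\le k_1$. All levels $j,k,l$ below lie in $[k_0,k_1]$. Put
\[
\Gamma_k=G_{2^k},\qquad Q_k=\Gamma_{k+1}-\Gamma_k=2^{-k-1}A\Gamma_k\Gamma_{k+1}.
\]
The operators $\Gamma_k$ and $2^{-k}A\Gamma_k=1-\Gamma_k$ are uniformly bounded. We will prove that
\begin{equation}
\label{eq:goal}
\Big\|\sum_kQ_kf_k\Big\|^2\le C\sum_k\|f_k\|^2.
\end{equation}
This suffices. Indeed, \eqref{eq:goal} for $A^*$ is dual to $\sum_k\|Q_kf\|^2\le C\|f\|^2$. We apply the latter to $J/\theta$, integrate over $\theta\in[1,2]$, let the range of levels grow, and use the identity
\[
q(J/y)=-i(3\overline{G_y}-1)(G_{2y}-G_y).
\]

\smallskip
\emph{Step 1. Scales.}
Put $Z_{k_0-1}=\{0\}$. Let $Z_k\supset Z_{k-1}$ be a maximal subset of $\N$ such that $N_{2^k}([z,z'])\ge1/4$ whenever $z<z'$ belong to it. This is possible because $N_y$ increases with $y$.

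We call the maximal intervals of $\N\setminus Z_k$ the \emph{$k$-gaps}. Each $k$-gap $U$ has $N_{2^k}(U)\le1/2$. Otherwise, the first $z\in U$ with $N_{2^k}(U\cap[0,z])\ge1/4$ could be added to $Z_k$.

A \emph{$k$-cell} consists of a point of $Z_k$ and the gap that immediately follows it, if there is one. For $m\le n$, put $\rho_k(m,n)=\rho_k(n,m)=\#(Z_k\cap(m,n])$. This pseudometric counts cells and increases with $k$.

Let $V_k$ be the orthogonal complement of the vectors $A^*g$ for which $g$ and $A^*g$ are both supported in a single $k$-gap. Let $P_k$ be the projection onto $V_k$. Then $V_k\subset V_{k+1}$, and $P_k$ commutes with the characteristic function of each $k$-cell. An element $\xi\in V_k$ satisfies $J\xi(n)=0$ whenever $n-1,n,n+1$ lie in one gap. So the restriction of $V_k$ to a $k$-cell has dimension at most three.

If $g$ is a finite sum of vectors as above, then $\|g\|\le C2^{-k}\|A^*g\|$ by Lemma~\ref{lem:Poincare} for $A^*$. By duality, $\|(1-P_k)f\|\le C2^{-k}\|Af\|$ for $f\in\Dom A$. Write $1-P_k=\sum_{j\ge k}\Delta_j$, where $\Delta_j=P_{j+1}-P_j$ for $j<k_1$ and $\Delta_{k_1}=1-P_{k_1}$. Orthogonality and Young's inequality give
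\begin{equation}
\label{eq:Jackson}
\Big\|\sum_k(1-P_k)x_k\Big\|^2\le C\sum_j\Big(\sum_{k\le j}2^{-j}\|Ax_k\|\Big)^2\le C\sum_k4^{-k}\|Ax_k\|^2.
\end{equation}

\smallskip
\emph{Step 2. Vectors supported near a fixed finite set.}
Let $Z\subset\N$ have at most $K$ points, and put $X_k=\{n:\rho_k(n,Z)\le K\}$. Suppose that $x_k\in\Dom A$ is supported in $X_k$ and that
\[
x_k=g_k+2^{-k}Au_k,\qquad \|g_k\|+\|u_k\|+\|x_k\|+2^{-k}\|Ax_k\|\le\gamma_k,
\]
where the $g_k$ are pairwise orthogonal. We claim that
\begin{equation}
\label{eq:cone}
\Big\|\sum_kx_k\Big\|^2\le C(K,M)\sum_k\gamma_k^2.
\end{equation}

After dividing by $\gamma_k$, we must show that $\{x_k\}$ is Bessel when all $\gamma_k=1$. We have $\|x_j-\Gamma_kx_j\|\le C2^{j-k}$ for $j\le k$, and $\|\Gamma_k(x_j-g_j)\|\le C2^{k-j}$ for $j>k$. Therefore
\[
\Big\|\sum_{j\le k}c_jx_j-\Gamma_k\Big(\sum_jc_jx_j-\sum_{j>k}c_jg_j\Big)\Big\|\le C\|c\|.
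\]
Thus $\{x_j\}$ satisfies the inequality in Corollary~\ref{cor:chain}. By \eqref{eq:Jackson}, $\{x_j-P_jx_j\}$ is Bessel, so $\{P_jx_j\}$ satisfies that inequality too.

For $j\le k<l$, the vector $P_lx_l$ is supported in $X_l\subset X_k$. Hence $\langle P_jx_j,P_lx_l\rangle=\langle\chi_{X_k}P_jx_j,P_lx_l\rangle$. The vectors $\chi_{X_k}P_jx_j$ belong to $\chi_{X_k}V_k$, which has dimension at most $3K(2K+1)$. This is the rank condition of Corollary~\ref{cor:chain}, and \eqref{eq:cone} follows. The same claim holds with $A^*$ in place of $A$.

\smallskip
\emph{Step 3. Localization.}
Divide the $k$-cells into groups $W$ of $24L$ consecutive cells. If there is a last group, it may be shorter. All other groups are thick at $2^k$, since $8L$ consecutive cells contain $4L$ disjoint intervals $[z,z']$. Let $W^*$ be the union of $W$ and the adjacent groups. It contains at most $r=72L$ cells.

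We apply Lemma~\ref{lem:cutoff} with the adjacent groups as $B_\pm$, omitting a neighbour that does not exist or is the last group. All the resulting vectors are supported in $W^*$. We do this in two ways.

First take $g=\tilde g=f\chi_W$, and call the correction $h_W$. The linear map $f\mapsto\sum_Wh_W$ has norm at most $\sqrt2/4$, so $f\mapsto\sum_W(f\chi_W+h_W)$ is invertible. Hence any $f_k\in H$ can be written as $\sum_Wg_{k,W}$, where $\sum_W\|g_{k,W}\|^2\le C\|f_k\|^2$ and both $g_{k,W}$ and $Q_kg_{k,W}$ are supported in $W^*$. So \eqref{eq:goal} will follow if we prove a uniform Bessel bound for every finite family
\begin{equation}
\label{eq:molecules}
\lambda_{k,W}=Q_kg_{k,W},\qquad\|g_{k,W}\|\le1,\qquad g_{k,W}\text{ and }\lambda_{k,W}\text{ supported in }W^*.
\end{equation}

Next, given $g\in H$, apply the lemma for $A^*$ to the pairs $(g\chi_W,0)$, and let $h$ be the sum of the corrections. Put $u=\Gamma_k^*(g+h)-\frac12\Gamma_{k+1}^*h$ and $\eta=\Gamma_k^*(g+h)-\Gamma_{k+1}^*h$. Then
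\begin{equation}
\label{eq:smoothing}
\eta=g-2^{-k}A^*u,\qquad \|u\|+\|\eta\|+2^{-k}\|A^*\eta\|\le C\|g\|,
\end{equation}
and $u$ and $\eta$ are supported within $\rho_k$-distance $r$ of the support of $g$.

\smallskip
\emph{Step 4. Two trees.}
We colour some points of $Z_k$ red and some blue, by induction on $k$, so that the colours alternate from left to right. The points coloured at earlier levels keep their colours. Split each maximal run of uncoloured points of $Z_k$ into strings of $3r$ consecutive points and a shorter remainder. Colour the $r$th and the $2r$th point of each string. Points are inserted in pairs, so the alternation can be maintained.

Coloured points are at $\rho_k$-distance at least $r$ from one another, and any $8r$ consecutive points of $Z_k$ include both colours. Starting a new interval at each red point gives a partition of $\N$ into \emph{blocks} of at most $8r$ cells. These partitions are nested in $k$, and the same is true for blue.

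Each $W^*$ contains at most one coloured point, so it lies in a block of one of the two colours. We split \eqref{eq:molecules} into boundedly many subfamilies. This allows us to assume that a single colour serves for all its members, and that each block $I$ of level $k$ carries at most one member. We denote that member by $\lambda_{k,I}=Q_kg_{k,I}$.

The pairs $(k,I)$ that occur form a forest, with $(l,I')<(k,I)$ when $l>k$ and $I'\subset I$. The spaces $\chi_IV_k\subset\chi_IH$ satisfy the assumptions of Section~\ref{sec:trees}, with $\nu=24r$. By \eqref{eq:Jackson}, the family $\{(1-P_k)\lambda_{k,I}\}$ is Bessel. By Theorem~\ref{th:tree}(ii), applied to $\{P_k\lambda_{k,I}\}$, it remains to prove that
\begin{equation}
\label{eq:transversal}
\|\xi\|\le C(\|\xi-F\|+\|c\|),\qquad \xi\in\chi_IV_k,\quad F=\sum_{(l,I')<(k,I)}c_{l,I'}\lambda_{l,I'}.
\end{equation}

\smallskip
\emph{Step 5. A test function.}
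Let $Z$ consist of $Z_k\cap I$ and the first point to the right of $I$, if there is one. Suppose that $u\in\Dom A^*$ vanishes on $Z$ and at the neighbours of its points. Then $\chi_IA^*u=\sum_UA^*(\chi_Uu)$, where $U$ runs over the $k$-gaps in $I$, and each term is supported in its gap. Thus
\begin{equation}
\label{eq:annihilate}
\langle\xi,A^*u\rangle=0.
\end{equation}

The sets $\Omega_j=\{n:\rho_j(n,Z)\le r+1\}$ decrease with $j$, and $I\subset\Omega_k$. We make the Whitney decomposition
\[
\xi=g_*+\sum_{k\le j<k_1}g_j,\qquad g_j=\xi\chi_{\Omega_j\setminus\Omega_{j+1}},\quad g_*=\xi\chi_{\Omega_{k_1}}.
\]
Apply \eqref{eq:smoothing} to $g_j$ at level $j+1$ to obtain $u_j$ and $\eta_j$, and put $\eta=g_*+\sum_j\eta_j$.

The sequence $u_j$ vanishes where $\rho_{j+1}(\cdot,Z)\le1$, so \eqref{eq:annihilate} applies to it. The sequence $\eta_j$ is supported in $X_j=\{n:\rho_j(n,Z)\le2r+1\}$, so \eqref{eq:cone} for $A^*$ applies to $\{\eta_j\}$. We conclude that
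\begin{equation}
\label{eq:test}
\langle\xi,\eta\rangle=\|\xi\|^2,\qquad\|\eta\|\le C\|\xi\|.
\end{equation}

Write $F=\sum_lQ_lf_l'+\sum_lQ_lf_l''$. Here $f_l'$ is the sum of the terms $c_{l,I'}g_{l,I'}$ for which the support of $\lambda_{l,I'}$ meets $X_l$, and $f_l''$ is the sum of the others. Blocks of one level are disjoint, so $\sum_l(\|f_l'\|^2+\|f_l''\|^2)\le\|c\|^2$.

The vector $Q_lf_l'=2^{-l}A(\frac12\Gamma_l\Gamma_{l+1}f_l')$ is supported where $\rho_l(\cdot,Z)\le3r+1$. By \eqref{eq:cone}, with zero orthogonal parts, $\|\sum_lQ_lf_l'\|\le C\|c\|$.

The vector $Q_lf_l''$ vanishes on $X_l$. It is therefore orthogonal to $g_*$ and to $\eta_j$ for $j\ge l$. For $j<l$,
\[
|\langle Q_lf_l'',\eta_j\rangle|\le C2^{-l}\|f_l''\|\|A^*\eta_j\|\le C2^{j-l}\|f_l''\|\|g_j\|.
\]
Adding these estimates gives $|\langle F,\eta\rangle|\le C\|c\|\|\xi\|$. Then, by \eqref{eq:test},
\[
\|\xi\|^2=\langle\xi-F,\eta\rangle+\langle F,\eta\rangle\le C\|\xi\|(\|\xi-F\|+\|c\|).
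\]
This is \eqref{eq:transversal}, and the proposition is proved.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propo:necessity}]
Constants are now absolute, and operator norms are taken in $\ell^2(\N,w)$. Fix $y>0$, and put
\[
S=\sgn(D)=\frac2\pi\int_0^\infty q(D/s)\,\frac{ds}{s},\qquad S_y=\frac2\pi\int_0^yq(D/s)\,\frac{ds}{s}.
\]
By \eqref{eq:signs} there is no cancellation in these integrals. For $n-m$ odd, $|S(m,n)|=\frac2\pi\int_0^\infty|G_s(m,n)|\,ds/s$, and the other entries vanish. Moreover, the corners of $|S|$ have the same norms as those of $S$. By Lemma~\ref{lem:Hardy}, we have the following principle.
\begin{enumerate}
\item[(H)] If $0\le\alpha(m)\beta(n)\le|S(m,n)|$ for $m\le n$, then $\alpha(m)\beta(n)\chi_{\{m\le n\}}$ and its transpose have norm at most $2K$.
\end{enumerate}
We always apply it separately to even $m$ with odd $n$, and to odd $m$ with even $n$.

Lemma~\ref{lem:Thouless} gives $s\partial_s\log|G_s(m,n)|\le3-N_s([m,n])$. Hence
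\begin{align}
|G_s(m,n)|&\ge(s/y)^3|G_y(m,n)|,&&s\le y,\label{eq:below}\\
|G_s(m,n)|&\le(y/s)|G_y(m,n)|,&&s\ge y,\quad N_y([m,n])\ge4.\label{eq:above}
\end{align}
By \eqref{eq:below}, $|q(D/y)|\le C|S|$ entrywise. So (H) shows that $|q(D/y)|$ has norm at most $CK$.

We next prove that $\|S_y\|\le CK$. Divide $\N$ into consecutive intervals $I_j$ with $4\le N_y(I_j)\le5$, the lower bound being waived for a last interval. The \emph{near part} of a matrix consists of the entries whose indices lie in equal or adjacent intervals. The other entries form the \emph{far part}. The far part of $S$ has norm at most $4K$. By \eqref{eq:above}, the far part of $S-S_y$ is dominated entrywise by $|q(D/y)|$. So it suffices to bound $\chi_I|S_y|\chi_I$ for $I=I_j\cup I_{j+1}$.

Let $l=\min I$. By \eqref{eq:positive}, for $m\in I$,
\[
\varphi_s(m)=\sum_{k\ge0}\big(\alpha_k(m)\varphi_s(l)+\beta_k(m)\varphi_s(l-1)\big)s^k,
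\]
a finite sum with nonnegative coefficients independent of $s$, where $\varphi_s(-1)=0$. For $s\le y$, Lemma~\ref{lem:Thouless} gives
\[
s\partial_s\log\frac{\varphi_s(m)}{\varphi_s(l)}\le12,\qquad s\partial_s\log\frac{\varphi_s(l-1)}{\varphi_s(l)}\ge-3\quad\text{if }l\ge1.
\]
Therefore the mean value of $k$, weighted by the terms of the sum, is at most $15$. So the terms with $k\le30$ make up at least half of the sum.

Multiply by $|\psi_s(n)|$ and integrate over $(0,y)$ against $ds/s$. For $m<n$ in $I$ with $n-m$ odd, we find that $|S_y(m,n)|$ is at most twice a sum of $62$ products $\alpha(m)\beta(n)$, each between $0$ and $|S(m,n)|$. Now (H) gives the required bound, and $\|S_y\|\le CK$.

Finally, the operator $F_y=SS_y+1-S^2=\frac2\pi\operatorname{arccot}(\sqrt{D^2}/y)$ has norm at most $CK^2$. We use the formula
\[
\operatorname{arccot}|t|=\frac1\pi\int_0^\infty\log\Big|\frac{1+s}{1-s}\Big|\,\frac{s^2}{s^2+t^2}\,\frac{ds}{s}.
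\]
With \eqref{eq:signs}, it shows that the corners of $F_y$ and $|F_y|$ have equal norms. With \eqref{eq:below}, it shows that $|G_y(m,n)|\le C|F_y(m,n)|$ for $n-m$ even. Thus $|G_y|\le C(|S|+|F_y|)$ entrywise, and the corners of $G_y$ have norm at most $CK^2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of Lemmas \ref{lem:Poincare} and \ref{lem:cutoff}}
\label{sec:lemmas}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proof}[Proof of Lemma \ref{lem:Poincare}]
Since $(1-G_y)g=y^{-1}G_yAg$, it is enough to show that $\|g\|\le C\|(1-G_y)g\|$ for every $g\in H$ supported in $I$. By density we may suppose that $I$ is finite.

Let $G_I$ be the compression of $G_y$ to $I$. In the unweighted space, for $f\neq0$ supported in $I$,
\[
\re\langle G_If,f\rangle_{\ell^2}=\|G_yf\|_{\ell^2}^2>0,\qquad\|G_yf\|_{\ell^2}\ge\|G_If\|_{\ell^2}.
\]
So $G_I$ is invertible, and $B=G_I^{-1}-1$ satisfies $\re\langle Bf,f\rangle_{\ell^2}\ge0$. The matrix $B$ is tridiagonal. Indeed, $f=(1+iJ/y)G_yf$, and by \eqref{eq:green} the value of $G_yf$ just outside an endpoint of $I$ is a fixed multiple of its value at that endpoint.

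The eigenvalues of any principal submatrix $B'$ of $B$ have nonnegative real part, so $|\det B'|\le|\det(1+B')|$. The eigenvalues $\lambda_j$ of $G_I$ have positive real parts, whose sum is $N_y(I)$. Hence
\[
\Big|\frac{\det B}{\det(1+B)}\Big|=\prod_j|1-\lambda_j|\ge1-N_y(I)\ge\frac12.
\]

Up to sign, the $(m,n)$ cofactor of a tridiagonal matrix is a product of off-diagonal entries and of two principal minors. Comparing Cramer's formulas for $B$ and $1+B$, we get
\begin{equation}
\label{eq:Cramer}
|B^{-1}(m,n)|\le2|G_y(m,n)|,\qquad m,n\in I.
\end{equation}
By \eqref{eq:res-A2}, the operator $(1-G_I)^{-1}=1+B^{-1}$ has norm at most $1+8M$ on $\chi_IH$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cutoff}]
Write $\phi,\psi$ for $\phi_y,\psi_y$, and $\tilde\phi,\tilde\psi$ for $\phi_{2y},\psi_{2y}$. Let $\|\cdot\|_*$ be the norm of $\ell^2(\N,1/w)$.

If $B=[m,n]$ has $N_y(B)\ge L$, then $L\le\sum_B|\phi\psi|\le\|\phi\chi_{[0,n]}\|\|\psi\chi_B\|_*$. Since $\|\phi\chi_{[0,n]}\|\|\psi\chi_{[n,\infty)}\|_*\le M$, we get
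\begin{equation}
\label{eq:tail}
\|\psi\chi_{[n,\infty)}\|_*\le\frac ML\|\psi\chi_B\|_*.
\end{equation}
The same holds for $\tilde\psi$, because $N_{2y}\ge N_y$.

Let $B_1,B_2,B_3$ be the three parts of $B_-$, from left to right. Let $v_1$ and $\tilde v_1$ be multiples of $\psi$ and $\tilde\psi$. We claim that
\[
\max\{|v_1|,|\tilde v_1|\}\le2|v_1+\tilde v_1|
\]
throughout $B_1$ or throughout $B_3$. This is clear if $v_1=0$. Otherwise put $\sigma=|\tilde v_1/v_1|$. Integrating Lemma~\ref{lem:Thouless} over $[y,2y]$ gives
\[
\sigma(n)\le4\cdot2^{-N_y((m,n])}\sigma(m),\qquad m\le n.
\]
So either $\sigma\ge2$ on $B_1$, or $\sigma\le8\cdot2^{-L}\le1/2$ on $B_3$. This proves the claim.

Put $X=\|(v_1+\tilde v_1)\chi_{B_-}\|_*$. By the claim and \eqref{eq:tail}, the restrictions of $v_1$ and $\tilde v_1$ to the right of $B_-$ have $\|\cdot\|_*$-norm at most $2MX/L=X/24$. Symmetrically, let $v_2$ and $\tilde v_2$ be multiples of $\phi$ and $\tilde\phi$, and put $Y=\|(v_2+\tilde v_2)\chi_{B_+}\|_*$. Their restrictions to the left of $B_+$ have norm at most $Y/24$.

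For $v=v_1+\tilde v_1+v_2+\tilde v_2$ it follows that
\[
X+Y\le\|v\chi_{B_-}\|_*+\|v\chi_{B_+}\|_*+\frac{X+Y}{12},
\]
so $X+Y\le3\|v\chi_{B_-\cup B_+}\|_*$. Consequently,
\[
\Big|\sum_Wg(v_1+v_2)+\sum_W\tilde g(\tilde v_1+\tilde v_2)\Big|\le\frac18(\|g\|+\|\tilde g\|)\|v\chi_{B_-\cup B_+}\|_*.
\]
The sum on the left is thus a linear functional of $v\chi_{B_-\cup B_+}$. Represent it as $-\sum hv$, with $h$ supported in $B_-\cup B_+$ and of least norm. Then $h$ is linear in $(g,\tilde g)$, has the required size, and satisfies
\[
\sum(g+h)\psi=\sum(\tilde g+h)\tilde\psi=0,\qquad\sum(g+h)\phi=\sum(\tilde g+h)\tilde\phi=0.
\]
By \eqref{eq:green}, the first two identities give the vanishing to the left of $B_-$, and the last two give it to the right of $B_+$. If one side is omitted, we use the same argument without the corresponding pair of solutions.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
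\section{Sturm--Liouville expansions}
\label{sec:SL}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\tau f=-(af')'+bf$ on an open interval $\mathcal I$, where $a>0$, $b$ is real, and $1/a$ and $b$ are locally integrable. Let $J$ be a self-adjoint realization of $\tau$ in $L^2(\mathcal I)$ with separated boundary conditions. The kernel of $G_{x,y}$ is again symmetric and equal to $\phi(s)\psi(s')$ for $s\le s'$, where $\phi$ and $\psi$ are the Weyl solutions; see \cite{Weidmann}. A weight is now a positive measurable function, and inequalities are tested on $L^2(\mathcal I)\cap L^p(\mathcal I,w)$. The corners and the classes $A_p(J,\Sigma)$ are defined as before.

\begin{thm}
\label{th:SL}
Theorem \ref{th:main} holds for $J$, with $L^p(\mathcal I,w)$ in place of $\ell^p(\N,w)$ and integrals in place of sums.
\end{thm}

When $J$ is bounded below and has discrete spectrum, the $E_x$ are the partial sum operators of the eigenfunction expansion. So \eqref{eq:A2} describes all the weights for which these are uniformly bounded in $L^2(\mathcal I,w)$. This covers Hermite and Laguerre series, for which weights of power type were studied in \cite{Muck-HL}. For Jacobi series, a characterization is due to Kerman \cite{Kerman}.

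\begin{proof}
Lemmas~\ref{lem:Hardy} and~\ref{lem:transfer} hold for functions. Put $N_y(I)=\int_I\re G_y(s,s)\,ds$. The resolvent identity gives $\re G_y(s,s)=\int|G_y(s,s')|^2\,ds'>0$. This function increases with $y$, because the operators $y^2(y^2+J^2)^{-1}$ increase and have continuous kernels. Lemmas~\ref{lem:Thouless} and~\ref{lem:cutoff} then have the same proofs. The operator $A$ is defined as before and acts as $i\tau$. It is densely defined, since $G_y^*$ is injective. Discreteness was used in only three other places.

\emph{Cells.} We start from any one-point set $Z_{k_0-1}$. The sets $Z_k$ are locally finite, and the cells are the gaps, up to endpoints. There may be a first group as well as a last one, and both are omitted as neighbours in Step 3. In Step 5, $Z$ is the set of points of $Z_k$ in the closure of $I$.

\emph{The spaces $V_k$.} By variation of constants, the vectors $A^*g$ with $g$ compactly supported in a gap are the elements of $H$ that are compactly supported there and orthogonal to the solutions of $\tau u=0$. So $V_k$ has dimension at most two on each gap. If $u=G_yf$ vanishes near a point $z$, then $\int_{s<z}\phi f=\int_{s>z}\psi f=0$, and hence $u\chi_{\{s>z\}}=G_y(f\chi_{\{s>z\}})$. The same holds for $G_y^*$, which justifies \eqref{eq:annihilate}.

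\emph{The inequality \eqref{eq:Cramer}.} Let $I=[l,r]$ be compact, with $N_y(I)\le1/2$. Let $\phi^\zeta$ and $\psi^\zeta$ solve $(\zeta+i\tau/y)u=0$, with the Cauchy data of $\phi_y$ at $l$ and of $\psi_y$ at $r$, respectively. Their Wronskian, normalized at $\zeta=1$, is
\[
\mathcal W(\zeta)=1+(\zeta-1)\int_I\phi^\zeta\psi_y.
\]
Let $B$ be $i\tau/y$ on $I$, with the boundary conditions satisfied by $\phi_y$ at $l$ and by $\psi_y$ at $r$. Then $(\zeta+B)^{-1}$ has the kernel $\phi^\zeta(s)\psi^\zeta(s')/\mathcal W(\zeta)$ for $s\le s'$, and $(1+B)^{-1}=G_I$.

As functions of $\zeta$, the three factors of this kernel are entire of order at most $1/2$. They have no zeros in $\re\zeta>0$, by Green's identity and the inequalities $\im(a\phi_y'\overline{\phi_y})(l)\le0\le\im(a\psi_y'\overline{\psi_y})(r)$. Hadamard's factorization gives $|\phi^0|\le|\phi_y|$ and $|\psi^0|\le|\psi_y|$ on $I$. It also gives $\mathcal W(0)=\prod_j(1-\lambda_j)$, where $\lambda_j=1/(1-\zeta_j)$ and the $\zeta_j$ are the zeros of $\mathcal W$. Here $\re\lambda_j>0$ and $\sum_j\re\lambda_j=\re\mathcal W'(1)=N_y(I)$. Thus $|\mathcal W(0)|\ge1/2$, and \eqref{eq:Cramer} follows.

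The rest of the proofs of Proposition~\ref{propo:square} and Theorem~\ref{th:main} is unchanged.
\end{proof}

\end{document}
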